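\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ve}{\epsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\er}{\eta_{\mathrm{rad}}}

\begin{document}

\title[Critical intensity and shadow vortex]{The critical intensity and the position of the shadow vortex in the Ginzburg-Landau model of nematic liquid crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the forced Ginzburg-Landau energy of a nematic light valve, with coherence scale $\ve$ and laser intensity $a$. Clerc, Kowalczyk and Smyrnelis showed that a vortex enters the illuminated region somewhere between $a\sim\ve|\ln\ve|$ and $a\sim\ve|\ln\ve|^2$. We prove that it enters at $a\sim b_-\ve|\ln\ve|^2$, and that global minimizers become unique and exactly radial at $a\sim b_+\ve|\ln\ve|^2$. Both constants are explicit, and they coincide for the Gaussian beam. Below the first threshold we compute the distance from the shadow vortex to the illuminated region. It is asymptotic to an explicit multiple of $(\ve|\ln a|)^{2/3}$ when $\ve\ln a\to0$. This disproves the conjecture that the profile of the shadow vortex comes from the Painlev\'e equation.
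\end{abstract}

\maketitle

\section{Introduction}

A laser beam sent through a nematic light valve creates a vortex in the orientation of the molecules. Depending on the parameters, the vortex sits in the illuminated spot or is expelled into the surrounding shadow \cite{B}. Close to the Fr\'eedericksz transition the experiment is modelled \cite{CDKSV,CKS} by the energy
\begin{equation}\label{E}
E(u)=\int_{\R^2}\frac12|\nabla u|^2-\frac{\mu(r)}{2\ve^2}|u|^2+\frac1{4\ve^2}|u|^4-\frac a\ve f(r)e^{i\theta}\cdot u,\qquad u\in H^1(\R^2,\C).
\end{equation}
Here $x=re^{i\theta}\in\C=\R^2$, the dot is the real inner product, $\ve>0$ is small, and $a>0$ is the intensity. The Gaussian beam corresponds to
\begin{equation}\label{gauss}
\mu(r)=e^{-r^2}-\chi,\quad 0<\chi<1,\qquad f(r)=re^{-r^2}.
\end{equation}
We work under the general hypotheses of \cite{CKS}:
\[
\begin{cases}
\mu\in C^\infty(\R)\text{ is even and bounded, }\mu'<0\text{ on }(0,\infty),\ \mu(\rho)=0\text{ for some }\rho>0,\\
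f\in C^\infty(\R)\text{ is odd, }f>0\text{ on }(0,\infty),\ f(|x|)\in L^1(\R^2)\cap L^\infty(\R^2).
\end{cases}
\]
We set $\mu_0=\mu(0)$, $\mu_1=\mu'(\rho)$ and $D_r=D(0;r)$. Global minimizers exist \cite[Lemma 2.1]{CKS}, and $v$ will denote any of them. It is a smooth solution of
\begin{equation}\label{EL}
\ve^2\Delta v+\mu v-|v|^2v+\ve afe^{i\theta}=0.
\end{equation}
A map is \emph{radial} if it has the form $U(r)e^{i\theta}$ with $U$ real. The standard vortex is the radial solution $\eta=\er(r)e^{i\theta}$ of $\Delta\eta=(|\eta|^2-1)\eta$ whose profile increases from $0$ to $1$.

Fix $\rho_0\in(0,\rho)$. Clerc, Kowalczyk and Smyrnelis \cite[Theorem 1.2]{CKS} proved, for bounded $a$, that the zeros of $v$ have no limit point in $D_{\rho_0}$ if $a<c\,\ve|\ln\ve|$, and have one in $\overline D_{\rho_0}$ if $a>C\ve|\ln\ve|^2$. The constants depend on $\rho_0$. They obtained radial symmetry for fixed $\ve$ and $a$ above an unspecified bound. To our knowledge these results have not been improved (see the account in \cite{SCDK}), although sharp thresholds are known for the one dimensional scalar model \cite{CDKSV,SCDK}.

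Our first result closes the gap between the two regimes. For $r\in[0,\rho]$ and $b\ge0$ let
\[
W(r)=8\int_0^r\mu^{3/4}f^{1/2},\qquad \Phi_b(r)=\pi\mu(r)+\sqrt b\,W(r).
\]
When $a=b\ve|\ln\ve|^2$, the quantity $\Phi_b(r)|\ln\ve|$ is the cost of a vortex at distance $r$ from the origin, together with a wall joining it to the origin across which the phase turns by $2\pi$. We also define
\begin{equation}\label{bpm}
b_-=\inf_{0\le r<\rho}\Big(\frac{\pi\mu(r)}{W(\rho)-W(r)}\Big)^2,\qquad
b_+=\sup_{0<r\le\rho}\Big(\frac{\pi(\mu_0-\mu(r))}{W(r)}\Big)^2.
\end{equation}
Then $0<b_-\le(\pi\mu_0/W(\rho))^2\le b_+$, and $b_+<\infty$ if $f'(0)>0$. The point $\rho$ is the only minimum point of $\Phi_b$ if $b<b_-$, and is not a minimum point if $b>b_-$. The point $0$ is the only minimum point if $b>b_+$, and is not one if $b<b_+$.

\begin{theorem}\label{T1}
Assume that $\frac{a}{\ve|\ln\ve|^2}\to b\in[0,\infty)$ as $\ve\to0$. Up to a subsequence, one of the following holds.
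\begin{itemize}
\item[(i)] $\Phi_b(\rho)=\min\Phi_b$, $v$ has no zero in $\overline D_\rho$, and $|v|\to\sqrt{\mu^+}$ uniformly in $\R^2$.
\item[(ii)] $v$ has exactly one zero $\bar x_\ve$ in $\overline D_\rho$. It converges to a point $l\in D_\rho$ with $\Phi_b(|l|)=\min\Phi_b$, and for some $\alpha\in\R$,
\[
v(\bar x_\ve+\ve s)\to e^{i\alpha}\sqrt{\mu(|l|)}\,\eta\big(\sqrt{\mu(|l|)}\,s\big)\quad\text{in }C^2_{\mathrm{loc}}(\R^2).
\]
\end{itemize}
In particular {\rm(i)} holds if $b<b_-$, {\rm(ii)} holds if $b>b_-$, and $l=0$ if $b>b_+$.
\end{theorem}

Above $b_+$ the symmetry is restored exactly, and not only in the limit.

\begin{theorem}\label{T2}
\begin{itemize}
\item[(i)] If $\limsup_{\ve\to0}\frac a{\ve|\ln\ve|^2}<b_+$, then for $\ve\ll1$ no global minimizer is radial.
\item[(ii)] If $f'(0)>0$, $a$ is bounded and $\liminf_{\ve\to0}\frac a{\ve|\ln\ve|^2}>b_+$, then for $\ve\ll1$ the global minimizer is unique and radial.
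\end{itemize}
\end{theorem}

When $\mu''(0)<0$, the condition $f'(0)>0$ is equivalent to $b_+<\infty$. For the beam \eqref{gauss}, the ratio $-\mu'/W'=\frac14\big(re^{r^2/2}(1-\chi e^{r^2})^{-3/2}\big)^{1/2}$ is strictly increasing. Thus $\Phi_b$ has no interior minimum, and
\[
b_-=b_+=\frac{\pi^2(1-\chi)^2}{64}\Big(\int_0^{\sqrt{-\ln\chi}}(e^{-r^2}-\chi)^{3/4}\sqrt r\,e^{-r^2/2}\dd r\Big)^{-2}.
\]
So in the physical model there is asymptotically a single transition, at which the vortex jumps from the shadow to the centre.

Below $b_-$ the minimizer still vanishes somewhere, and this zero is called the \emph{shadow vortex}. It was conjectured in \cite{CKS} that its profile, at scale $\ve^{2/3}$ and amplitude $\ve^{1/3}$, solves the extended Painlev\'e equation. Finding its distance to the circle $r=\rho$ is posed as an open problem in \cite[Section 1.2]{S}. Recall from \cite{HM} that $H''=sH+2H^3$ has a unique solution with $H(+\infty)=0$ and $H(s)\sim\sqrt{|s|/2}$ at $-\infty$, and that this solution is positive.

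\begin{theorem}\label{T3}
Assume that $\frac{a}{\ve|\ln\ve|^2}\to b\in[0,\infty)$.
\begin{itemize}
\item[(i)] For any angles $\theta_\ve$, the maps
\[
s=s_1+is_2\mapsto 2^{-1/2}|\mu_1\ve|^{-1/3}\,v\big(e^{i\theta_\ve}(\rho+|\mu_1|^{-1/3}\ve^{2/3}s)\big)
\]
converge in $C^2_{\mathrm{loc}}$, up to a subsequence, to $e^{i\alpha}H(s_1)$ for some $\alpha\in\R$.
\item[(ii)] Let $b<b_-$. A bounded family of zeros $\bar x_\ve$ of $v$ exists if and only if $\ve|\ln a|$ is bounded. Every such family satisfies $|\bar x_\ve|>\rho$ and
\begin{equation}\label{law}
\int_\rho^{|\bar x_\ve|}\sqrt{-\mu}=\ve|\ln a|\big(1+O(|\ln a|^{-1/3})\big),
\end{equation}
and $|v(x)|\le Ca\ve^{1/3}$ for $|x|\ge|\bar x_\ve|$. In particular, if $\ve\ln a\to0$, then
\[
|\bar x_\ve|-\rho=(1+o(1))\Big(\frac{3\ve|\ln a|}{2\sqrt{|\mu_1|}}\Big)^{2/3}.
\]
\end{itemize}
\end{theorem}

The Painlev\'e limit therefore has no zero, and the conjecture fails. The core lies beyond the Painlev\'e layer, in agreement with the exponentially suppressed core described in \cite{B}. Formula \eqref{law} also shows that the condition $\ve^{1-3\gamma/2}\ln a\to0$, under which \cite[Theorem 1.2 (i)]{CKS} gives $|\bar x_\ve|\le\rho+o(\ve^\gamma)$, is necessary in this regime. We do not count the zeros in the shadow, and we do not decide the symmetry when $b=b_+$.

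Several of our tools come from related Ginzburg-Landau problems. We divide $v$ by a positive scalar solution, following Lassoued and Mironescu \cite{LM}. This device is also used for rotating condensates, where the critical velocity was found in \cite{IM} and vortices were excluded from the region of small density in \cite{AJR}. Our lower bound for a vortex sharpens the argument of \cite[Lemma 3.5]{CKS}, and the bound for a wall is the Modica-Mortola inequality. Vortices tied to line defects appear in another model in \cite{GMM}. For the homogeneous Dirichlet problem in a disc, the radial symmetry of minimizers is due to Pacard and Rivi\`ere \cite{PR} for small $\ve$, and to \cite{CLWY,IN} for all $\ve$. As in \cite{CLWY}, we compare the radial solution with the entire vortex. In our case $\mu$ pushes the vortex away from the centre, so the comparison has no sign. We control it by a variant of the coercivity estimate of Gravejat, Pacherie and Smets \cite{GPS}.

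Section \ref{general} contains the estimates for minimizers, and the three theorems are proved in Section \ref{proofs}.

\section{General results for minimizers}\label{general}

From now on $a>0$ is bounded, $\ve\to0$ along a sequence, and
\[
L=|\ln\ve|,\qquad h=a/\ve,\qquad \ell=\ve^{2/3}.
\]
We write $\mu(x)$ for $\mu(|x|)$, and $E_{\mathrm{GL}}(u;\Omega)=\int_\Omega\frac12|\nabla u|^2+\frac14(1-|u|^2)^2$. We use three known facts.
\begin{itemize}
\item[(F1)] \cite{HH} The function $\er/r$ is smooth, even and positive, and $(1-\er)^{(j)}=O(r^{-2-j})$ at infinity for $j=0,1,2$. In particular $E_{\mathrm{GL}}(\eta;\R^2)=\infty$.
\item[(F2)] \cite{Sh,Sa,M} A bounded map $\R^2\to\R^2$ which minimizes $E_{\mathrm{GL}}$ under compactly supported perturbations is either a constant of modulus one, or $\eta$ up to a translation and an orthogonal transformation of the range.
\item[(F3)] \cite{DFK} The form $\mathcal B(\xi)=\int_{\R^2}|\nabla\xi|^2-(1-|\eta|^2)|\xi|^2+2(\eta\cdot\xi)^2$ is nonnegative on the space where its three terms are integrable. It vanishes there only on the real span of $\partial_1\eta$ and $\partial_2\eta$.
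\end{itemize}
We also use the following comparison principle. If $\underline u\ge0$ and $\overline u>0$ are a subsolution and a supersolution of $-\ve^2\Delta u+(u^2-q)u=g$ with $g\ge0$, then $\underline u/\overline u$ has no interior maximum larger than $1$. Indeed, at such a point $\Delta\underline u/\underline u\le\Delta\overline u/\overline u$, whereas $u^2-g/u$ is strictly increasing in $u$.

Let $\Sigma\in H^1(\R^2)$ be a positive radial solution of
\begin{equation}\label{Sigma}
-\ve^2\Delta\Sigma+(\Sigma^2-\mu)\Sigma=\ve af.
\end{equation}
It is obtained by minimizing the associated scalar energy among radial functions, as in \cite[Lemma 2.1]{CKS}. Let $Ue^{i\theta}$ be the minimizer of $E$ among radial maps. It is a smooth solution of \eqref{EL}, bounded uniformly in $\ve$, with $U>0$ on $(0,\infty)$ \cite[Section 1 and Lemma 2.2]{CKS}. The strong maximum principle for $U/r$, seen as a radial function on $\R^4$, gives $U'(0)>0$.

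\begin{lemma}\label{Lsigma}
We have $|\Sigma-\sqrt{\mu^+}|\le C\ve^{1/3}$ in $\R^2$, and $U\to\sqrt\mu$ pointwise in $(0,\rho)$. Moreover
\begin{equation}\label{tail}
\Sigma\le C\ve^{1/3}\big(e^{-c(r-\rho)/\ell}+a\big)\ \text{ for }r\ge\rho,\qquad\int_{r>\rho+1}\Sigma^2\le C\ve^2.
\end{equation}
\end{lemma}

\begin{proof}
Fix $x_0$ and note that $\ve^2/\ell^2=\ell$. If $\mu(x_0)>C\ell$, the first Dirichlet eigenfunction of $D(x_0;\ell)$ with maximum $(\mu(x_0)-C\ell)^{1/2}$ is a subsolution of \eqref{Sigma}. In the same disc, $z=3\ve\ell/(\ell^2-|x-x_0|^2)$ satisfies $\ve^2\Delta z\le z^3$. Hence $(\mu^+(x_0)+C\ell)^{1/2}+z$ is a supersolution which is infinite on the boundary. Comparison at $x_0$ gives the first bound. The same barriers apply to $U$ away from the origin, since $U$ solves \eqref{Sigma} with $\mu-\ve^2/r^2$ in place of $\mu$.

For $r\ge\rho+\ell$ we have $-\mu\ge c\ell$ and $(-\ve^2\Delta-\mu)\Sigma\le C\ve a$. The maximum principle gives the pointwise bound in \eqref{tail}. Finally, test \eqref{Sigma} with $\zeta^2\Sigma$, where the cutoff $\zeta$ is $0$ for $r<\rho+\frac12$ and $1$ for $r>\rho+1$. This gives $c\|\zeta\Sigma\|_2^2\le C\ve^2+C\ve\|\zeta\Sigma\|_2$.
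\end{proof}

\begin{lemma}\label{Lsplit}
Let
\[
G(w;\Omega)=\int_\Omega\frac{\Sigma^2}2|\nabla w|^2+\frac{\Sigma^4}{4\ve^2}(1-|w|^2)^2+\frac h2f\Sigma\,|w-e^{i\theta}|^2,\qquad G(w)=G(w;\R^2).
\]
Then $E(u)-G(u/\Sigma)$ does not depend on $u\in H^1$. The map $w:=v/\Sigma$ satisfies $|w|\le1$ and minimizes $G$ among bounded $H^1_{\mathrm{loc}}$ maps.
\end{lemma}

\begin{proof}
Testing \eqref{Sigma} with $|u|^2/\Sigma$ gives
\[
\int|\nabla u|^2+\frac{\Sigma^2-\mu}{\ve^2}|u|^2=\int\Sigma^2\Big|\nabla\frac u\Sigma\Big|^2+\frac{hf}\Sigma|u|^2
\]
for $u\in C_0^\infty$, and by density for $u\in H^1$. Thus $E(u)=G(u/\Sigma)-\int\big(\frac{\Sigma^4}{4\ve^2}+\frac h2f\Sigma\big)$. If $\tilde w$ is bounded and $G(\tilde w)<\infty$, then $\Sigma\tilde w\in H^1$, so $G(w)\le G(\tilde w)$. Projection onto the unit disc strictly decreases $G$ unless $|w|\le1$.
\end{proof}

In the sequel $w$ always denotes $v/\Sigma$.

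\begin{lemma}\label{Lblow}
Let $(\rho-|x_\ve|)/\ell\to\infty$, $m=\mu(x_\ve)$ and $\ve'=\ve/\sqrt m$. Up to a subsequence, $w(x_\ve+\ve's)$ and $m^{-1/2}v(x_\ve+\ve's)$ converge in $C^2_{\mathrm{loc}}$ to the same map, which is one of those in {\rm(F2)}. Along this subsequence, either $|w(x_\ve)|\to1$ or $v$ has a zero at distance $O(\ve')$ from $x_\ve$.
\end{lemma}

\begin{proof}
We have $\ve/m^{3/2}\to0$. In the variable $s$, the functions $\mu/m$ and $\Sigma/\sqrt m$ therefore tend to $1$ locally uniformly, and the forcing $\ve af/m^{3/2}$ tends to $0$. Since $|v|\le\Sigma$, elliptic estimates for \eqref{EL} and \eqref{Sigma} give the convergence. Minimality passes to the limit, so (F2) applies. The zero of a vortex has nonzero degree and thus persists.
\end{proof}

Next we estimate the cost of a zero and the cost of a wall.

\begin{lemma}\label{Lvortex}
Let $y=y_\ve$ be zeros of $v$, $m=\mu(y)$ and $\ve'=\ve/\sqrt m$. Assume either
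\begin{itemize}
\item[(a)] $h=O(L^2)$ and $\rho-|y|\ge L^{-4}$, or
\item[(b)] $f'(0)>0$ and $y$ stays in a compact subset of $D_\rho$.
\end{itemize}
Then for $\ve\ll1$ and $\ve'\le t\le s\le L^{-6}$,
\[
G\big(w;D(y;s)\setminus D(y;t)\big)\ge m\big(\pi\ln(s/t)-C\big).
\]
\end{lemma}

\begin{proof}
On $D(y;L^{-6})$ we have $\Sigma^2=m(1+O(L^{-2}))$. Let $\Gamma(s)=s\frac{\mathrm d}{\mathrm ds}G(w;D(y;s))$, let $K$ be large, and consider $s\in[K\ve',L^{-6}]$ such that $\Gamma(s)\le2\pi m$. On the circle $y+se^{i\vartheta}$,
\begin{equation}\label{circle}
\int_0^{2\pi}|w_\vartheta|^2+(s/\ve')^2(1-|w|^2)^2\dd\vartheta\le C.
\end{equation}
Hence $w=\sigma e^{i\varphi}$ there, with $\sigma\ge\frac12$. Its degree $n$ satisfies $2\pi|n|\le\int\sigma|\varphi_\vartheta|+C\ve'/s$, so that
\begin{equation}\label{degree}
\Gamma(s)\ge m(\pi n^2-C\ve'/s-CL^{-2}).
\end{equation}
We claim that $n\neq0$ if $s\notin[|y|/2,2|y|]$. The lemma then follows by integrating $\Gamma(s)/s$, since the omitted radii have bounded measure for $\mathrm ds/s$.

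Suppose that $n=0$, and let $\bar\varphi$ be the mean of $\varphi$. Define
\begin{equation}\label{cone}
\tilde w(y+\tau se^{i\vartheta})=\big(1-\tau(1-\sigma)\big)e^{i(\bar\varphi+\tau(\varphi-\bar\varphi))},\qquad0\le\tau\le1.
\end{equation}
By \eqref{circle}, the first two terms of $G(\tilde w;D(y;s))$ are at most $Cm$. So is the third in case (a), and also in case (b) when $hs^2(|y|+s)\le\Lambda$ for a fixed $\Lambda$.

It remains to treat case (b) with $hs^2(|y|+s)>\Lambda$. On the circle $f\Sigma$ is comparable to $|y|+s$, so $\int|w-e^{i\theta}|^2\dd\vartheta\le C/\Lambda$. Together with \eqref{circle}, this gives $|w-e^{i\theta}|\le\frac12$ if $\Lambda$ is fixed large enough. As $n=0$, we must have $s<|y|/2$. We apply \eqref{cone} to $we^{-i\theta}$, with $|\varphi|\le\pi/6$ and with $\bar\varphi$ replaced by $0$, and multiply the result by $e^{i\theta}$. The first two terms are again bounded, and the third is at most $C\Gamma(s)$.

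In all cases minimality gives $G(w;D(y;s))\le Cm$, with $C$ independent of $K$. But Lemma \ref{Lblow} gives $m^{-1}G(w;D(y;K\ve'))\to E_{\mathrm{GL}}(\eta;D_K)$, which exceeds $C$ for large $K$. This proves the claim.
\end{proof}

\begin{lemma}\label{Lwall}
Let $0<r_1<r_2\le\rho_0<\rho$, where $r_1$ and $r_2$ may depend on $\ve$. If $|w|\to1$ uniformly on $\{r_1\le r\le r_2\}$, and $w$ has degree $0$ or $-1$ there, then
\[
G(w;\{r_1<r<r_2\})\ge(1-o(1))\sqrt h\,\big(W(r_2)-W(r_1)\big)-C\ln(r_2/r_1).
\]
\end{lemma}

\begin{proof}
On each circle write $w=|w|e^{i(\theta+\varphi)}$, so that $\varphi$ changes by $-2\pi$ or $-4\pi$. We have $|w-e^{i\theta}|^2\ge4|w|\sin^2\frac\varphi2$ and $\int(1+\varphi_\theta)^2\ge\int\varphi_\theta^2-6\pi$. Up to a factor $1-o(1)$ and an error $C/r$, the energy on the circle is therefore at least
\[
\int_0^{2\pi}\frac\mu{2r}\varphi_\theta^2+2hf\sqrt\mu\,r\sin^2\frac\varphi2\dd\theta
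\ge2\sqrt{hf}\mu^{3/4}\int_0^{2\pi}\Big|\varphi_\theta\sin\frac\varphi2\Big|\dd\theta\ge\sqrt h\,W'(r).\qedhere
\]
\end{proof}

\begin{lemma}\label{Lupper}
We have $G(w)\le\pi\mu_0L+C$. If $h/L^2\to b<\infty$, then $G(w)\le(\min\Phi_b+o(1))L$.
\end{lemma}

\begin{proof}
The first bound follows from Lemma \ref{Lsigma} and the competitor $\min(r/\ve,1)e^{i\theta}$. For the second, fix $r_0\in(0,\rho)$ and $\delta>0$. The kink $T(t)=4\arctan e^{\lambda t}$ satisfies $\int_\R\frac p2T'^2+2q\sin^2\frac T2=4p\lambda+4q/\lambda$. For $x_1\in[0,r_0]$ take $p=\mu(x_1)$, $q=bf(x_1)\sqrt{\mu(x_1)}$ and $\lambda^2=q/p+\delta'$ with $\delta'$ small, and cut off the tails. We get a Lipschitz function $T(x_1,t)$, equal to $0$ for $t\le-t_0$ and to $2\pi$ for $t\ge t_0$, such that
\[
\int_0^{r_0}\!\!\int_\R\frac\mu2T_t^2+2bf\sqrt\mu\,\sin^2\frac T2\dd t\dd x_1\le\sqrt b\,W(r_0)+\delta.
\]
Let $\tau=t_0/L$. Consider the rectangle $[\tau,r_0-\tau]\times[-\tau,\tau]$ and the two squares of side $2\tau$ centred at $0$ and $(r_0,0)$. Set $\tilde w=e^{i(\theta-T(x_1,Lx_2))}$ in the rectangle, and $\tilde w=e^{i\theta}$ outside the three sets. These two regions contribute at most $(\sqrt b\,W(r_0)+\delta+o(1))L$, because the terms involving $\nabla\theta$ are $O(\ln L)$.

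On the boundaries of the squares $\tilde w$ is unimodular and $O(L)$-Lipschitz, with degrees $0$ and $1$ respectively. Also $h\tau^2=O(1)$. We extend the phase to the first square at cost $O(1)$. In the second we insert a vortex with core radius $\ve$, at cost $(\pi\mu(r_0)+o(1))L$. Thus $\limsup G(w)/L\le\Phi_b(r_0)+\delta$, and we conclude by the continuity of $\Phi_b$.
\end{proof}

These bounds say little near $r=\rho$, where vortices are cheap. The next lemma shows that the energy available there is smaller still.

\begin{lemma}\label{Llayer}
Assume that $h=O(L^2)$, and let $N(d)=G(w;\{r>\rho-d\})$. There are $K,d_0,d_1>0$ such that
\begin{equation}\label{decay}
N(d)\le CLd^{4/3}\quad\text{for }K\ell\le d\le d_0,
\end{equation}
and $|w|\to1$ uniformly on $\{\rho-d_1\le r\le\rho+S\ell\}$ for every fixed $S$. In the rescaling of Theorem \ref{T3} {\rm(i)}, $\Sigma$ converges in $C^2_{\mathrm{loc}}$ to $H(s_1)$. In the same variables $w$ converges in $C^2_{\mathrm{loc}}$, up to a subsequence, to a constant of modulus one.
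\end{lemma}

\begin{proof}
Let $r=\rho-d$. We compare $w$ with the map which equals $w$ in $D_r$ and is given by $\tilde w(te^{i\theta})=w(re^{i\theta})$ for $t>r$. In polar coordinates the three terms of $G(\tilde w)$ carry the weights
\[
p_1=\Sigma^2/t,\qquad p_2=\Sigma^4t,\qquad p_3=f\Sigma t.
\]
Since $a\ll\ell$, \eqref{tail} shows that their integrals over $(\rho,\infty)$ are $O(\ell^2)$, $O(\ell^3)$ and $O(\ell^{3/2})$. For $0\le\tau\le d$ and $d\ge K\ell$, Lemma \ref{Lsigma} gives
\[
\Sigma(\rho-\tau)=\sqrt{|\mu_1|d}\,\big(\sqrt{\tau/d}+O(d+K^{-1/2})\big).
\]
Consequently the ratios $\int_r^\infty p_j\big/\big(d\,p_j(r)\big)$ equal $\frac12$, $\frac13$ and $\frac23$, up to $O(d+K^{-1/2})$. They are all below $\frac34$ for suitable $K$ and $d_0$. Minimality then gives $N(d)\le\frac34dN'(d)$. Since $N(d_0)\le CL$, this implies \eqref{decay}.

In the rescaling of Theorem \ref{T3} (i), $\Sigma$ and $v$ are locally bounded, hence converge in $C^2_{\mathrm{loc}}$ along a subsequence. The limit of $\Sigma$ depends only on $s_1$, and it solves the equation of $H$ because $a\to0$. By Lemma \ref{Lsigma} it behaves like $H$ at $\pm\infty$, so it is $H$. As $H>0$, $w$ converges too. On compact sets, the rescaled integral of $|\nabla w|^2+(1-|w|^2)^2$ is $O(\ell^{-1}L\ell^{4/3})=o(1)$. The limit of $w$ is thus a constant of modulus one.

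It remains to exclude points $x_\ve$ with $d=\rho-|x_\ve|\le d_1$, $d/\ell\to\infty$ and $\limsup|w(x_\ve)|<1$. For such points Lemma \ref{Lblow} provides a zero $y$ at distance $O(\ve')=o(d)$, with $G(w;D(y;\ve'))\ge cd$. Thus $cd\le N(2d)$, and \eqref{decay} gives $d\ge cL^{-3}$. Now Lemma \ref{Lvortex} (a) applies and yields $cdL\le N(2d)\le CLd^{4/3}$. This is impossible if $d_1$ is small.
\end{proof}

\section{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{T1}]
For later use we also allow $b=\infty$, provided that $f'(0)>0$. We then set $\Phi_\infty(0)=\pi\mu_0$ and $\Phi_\infty=\infty$ elsewhere, and we claim the uniqueness of the zero only in compact subsets of $D_\rho$.

Let $y$ be a zero of least modulus, with $|y|=\infty$ if there is none. We may assume that $\min(|y|,\rho)\to r_*$. By Lemma \ref{Lblow}, $|w|\to1$ locally uniformly in $D_{r_*}$, and $w$ has degree zero on circles there. If $r_*>0$, Lemma \ref{Lwall} gives for small $\delta>0$
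\[
\liminf L^{-1}G(w;D_{r_*-\delta})\ge\sqrt b\,\big(W(r_*-\delta)-W(\delta)\big).
\]
If $r_*<\rho$, Lemma \ref{Lvortex} gives, with $m=\mu(y)$,
\begin{equation}\label{one}
G(w;D(y;L^{-6}))\ge\pi mL-C\ln L.
\end{equation}
In all cases $\liminf G(w)/L\ge\Phi_b(r_*)$, so $r_*$ minimizes $\Phi_b$ by Lemma \ref{Lupper}. If $r_*=\rho$, Lemma \ref{Llayer} shows that $|w|\to1$ uniformly on $\overline D_\rho$, and (i) follows from Lemma \ref{Lsigma}.

Assume now that $r_*<\rho$, which forces $b>0$. Subtracting the cost of the wall from the upper bound, we find
\begin{equation}\label{rest}
G(w;\{r>|y|-L^{-1}\})\le\pi mL+o(L).
\end{equation}
Suppose that $y'\ne y$ is another zero in a fixed compact subset of $D_\rho$, and let $d=\frac12\min(|y-y'|,L^{-6})$. The only zero of $\eta$ is nondegenerate, so $d/\ve\to\infty$ by Lemma \ref{Lblow}. We apply Lemma \ref{Lvortex} in $D(y';d)$, and around $y$ omitting the radii between $\frac12|y-y'|$ and $\frac32|y-y'|$. For $\ve'\le s\le L^{-6}$ this gives
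\begin{equation}\label{two}
G\big(w;D(y;s)\cup D(y';d)\big)\ge\pi m\ln(s/\ve)+c\ln(d/\ve)-C.
\end{equation}
Taking $s=L^{-6}$ and using \eqref{rest}, we get $\ln(d/\ve)=o(L)$. Hence $|y-y'|\le\ve^{0.9}$.

By \eqref{rest} and Lemma \ref{Lvortex}, the annulus $\ve^{0.8}<|x-y|<\ve^{0.7}$ carries energy at most $(0.1\pi m+o(1))L$. It therefore contains a circle $|x-y|=s$ with $\Gamma(s)\le2\pi m$. On this circle \eqref{circle} holds, and $|n|\le1$ by \eqref{degree}. For $s/2<|x-y|<s$ we interpolate linearly from $\sigma$ to $1$, and from $\varphi-n\vartheta$ to its mean. Inside we use a constant multiple of $\min(|x-y|/\ve,1)e^{in\vartheta}$. Since $hs^2\to0$, this competitor gives $G(w;D(y;s))\le\pi m\ln(s/\ve)+C$. This contradicts \eqref{two}.

So $y$ is the only zero in any given compact subset of $D_\rho$. For $b<\infty$ it is the only one in $\overline D_\rho$, by Lemma \ref{Llayer}. Its profile is given by Lemma \ref{Lblow}. If its degree were $-1$, Lemma \ref{Lwall} would give energy $cL$ in a fixed annulus between $r_*$ and $\rho$, contrary to \eqref{one} and \eqref{rest}. This proves (ii).
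\end{proof}

The proof of Theorem \ref{T2} requires two more lemmas. Let
\[
V(x)=F(r)e^{i\theta}=\sqrt{\mu_0}\,\eta(\sqrt{\mu_0}\,x/\ve),\qquad k=U/F.
\]

\begin{lemma}\label{Lk}
Assume that $f'(0)>0$. There is $R_0\in(0,\rho)$ such that, for $\ve\ll1$, $|k-1|\le C(r^2+\ve^2)$ on $[0,R_0]$ and $|k'|\le Cr$ on $[0,2\ve]$.
\end{lemma}

\begin{proof}
The function $k$ is smooth, even and positive, and it solves
\begin{equation}\label{keq}
-\frac{\ve^2}{rF^2}(rF^2k')'+(\mu_0-\mu)k+F^2(k^3-k)=\frac{\ve af}F.
\end{equation}
Here $0\le\mu_0-\mu\le Cr^2$ and $0<\ve af/F\le C\ve(r+\ve)$. The comparison principle applies to \eqref{keq}, including at $r=0$, where the right side is positive.

Let $\mathcal Ag=-\ve^2(rF^2)^{-1}(rF^2g')'+2F^2g$ and $\zeta=1+rF'/F$, so that $1\le\zeta\le C$. Differentiating the equation of $\lambda F(\lambda r)$ at $\lambda=1$ gives $\mathcal A\zeta=2\mu_0$. Also $\mathcal Ar^2=2F^2r^2-4\ve^2\zeta\ge2\mu_0r^2-C\ve^2$. Hence $g=r^2+K\ve^2\zeta$ satisfies $\mathcal Ag\ge cg$ for a large fixed $K$.

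The left side of \eqref{keq} is at least $c\Lambda g$ for the function $1+\Lambda g$. It is at most $-c\Lambda g+Cr^2+3\mu_0\Lambda^2g^2$ for $1-\Lambda g$. Choosing $\Lambda$ large and then $R_0$ small, we obtain a supersolution and a positive subsolution on $[0,R_0]$. They enclose $k$ at $R_0$, because $k(R_0)\to\sqrt{\mu(R_0)/\mu_0}$. Thus $|k-1|\le\Lambda g$. Integrating \eqref{keq} from $0$ gives the bound on $k'$.
\end{proof}

For a profile $P$ such that $P/r$ is smooth and positive, set
\begin{multline*}
J_P(\psi;S)=\int_{D_S}\frac12|\nabla\psi|^2+\frac12\Big(\frac{\Delta P}P-\frac1{r^2}\Big)|\psi|^2+\frac{(|Pe^{i\theta}+\psi|^2-P^2)^2}{4\ve^2}\\
-\frac{P'(S)}{2P(S)}\int_{\partial D_S}|\psi|^2.
\end{multline*}
The next lemma is a variant of \cite[Theorem 1]{GPS} in which closeness to $\eta$ is assumed only locally. In it we take $\ve=1$.

\begin{lemma}\label{Lcoer}
There are universal constants $\delta,C>0$ with the following property. Let $\Psi$ be locally Lipschitz and equal to some $e^{i\alpha}\eta(\cdot-x_0)$ outside a compact set. Assume that $|\Psi-\eta|\le\delta$ in $D_{1/\delta}$ and that $\frac12\le|\Psi|\le2$ outside this disc. Let
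\[
Q(\Psi)=\lim_{S\to\infty}\big(E_{\mathrm{GL}}(\Psi;D_S)-E_{\mathrm{GL}}(\eta;D_S)\big).
\]
Then $\Psi=\eta(\cdot-z)\,\omega+\xi$, with $|z|\le1$, $|\omega|\le C$, $\xi\in H_0^1(D(z;2))$ and
\[
\int_{\R^2}|\nabla\omega|^2+|\nabla\xi|^2+\big(|\Psi|^2-|\eta(\cdot-z)|^2\big)^2\le CQ(\Psi).
\]
\end{lemma}

\begin{proof}
Suppose that $\Psi_n$ is a counterexample for $\delta=1/n$ and $C=n$. The functional $Q$ is invariant under phase shifts and, since the energy density of $\eta$ is $O(r^{-2})$, under translations. The maps $\partial_1\eta$, $\partial_2\eta$, $i\eta$ are linearly independent in $L^2(D_1)$. By a degree argument, after a translation and a phase shift of size $o(1)$, we may assume that $\xi_n=\Psi_n-\eta$ is orthogonal to them in $L^2(D_1)$. Let $\omega_n=\Psi_n/\eta$ and
\[
\mathcal D_n=\|\xi_n\|^2_{H^1(D_2)}+\int_{r>1}|\nabla\omega_n|^2+\int_{\R^2}(|\Psi_n|^2-|\eta|^2)^2<\infty.
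\]
If the cutoff $\zeta$ is $0$ in $D_1$ and $1$ outside $D_2$, then $\omega=1+\zeta(\omega_n-1)$ and $\xi=(1-\zeta)\xi_n$ give a decomposition whose integral is at most $C\mathcal D_n$. Hence $\mathcal D_n>0$ and $\limsup Q(\Psi_n)/\mathcal D_n\le0$.

Integration by parts and the equation of $\eta$ give, for $S>1$,
\[
Q(\Psi_n)=J_{\er}(\xi_n;S)+\int_{r>S}\frac{\er^2}2|\nabla\omega_n|^2+\frac{\er^2}{r^2}\,i\omega_n\cdot\partial_\theta\omega_n+\frac{\er^4}4(1-|\omega_n|^2)^2.
\]
For $r>1$ the map $\omega_n$ has degree zero and its modulus is bounded below. So $\omega_n=|\omega_n|e^{i\varphi}$, and $\int i\omega_n\cdot\partial_\theta\omega_n\dd\theta=\int(|\omega_n|^2-1)\varphi_\theta\dd\theta$. The middle term is therefore bounded by $CS^{-1}\int_{r>S}|1-|\omega_n|^2||\nabla\omega_n|$. For all $S$ above a universal $S_0$ we get
\begin{equation}\label{Qlow}
Q(\Psi_n)\ge J_{\er}(\xi_n;S)+c\int_{r>S}|\nabla\omega_n|^2+(1-|\omega_n|^2)^2.
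\end{equation}

Along a subsequence, $\xi_n/\sqrt{\mathcal D_n}\rightharpoonup\hat\xi$ in $H^1_{\mathrm{loc}}$. Since $\xi_n\to0$ locally uniformly, $(|\Psi_n|^2-|\eta|^2)/\sqrt{\mathcal D_n}\to2\eta\cdot\hat\xi$ in $L^2_{\mathrm{loc}}$. Thus $\eta\cdot\hat\xi\in L^2(\R^2)$ and $\nabla(\hat\xi/\eta)\in L^2(\{r>1\})$. By \eqref{Qlow}, for $S\ge S_0$,
\[
\mathcal B_S(\hat\xi):=\int_{D_S}\Big(|\nabla\hat\xi|^2-(1-|\eta|^2)|\hat\xi|^2+2(\eta\cdot\hat\xi)^2\Big)-\frac{\er'(S)}{\er(S)}\int_{\partial D_S}|\hat\xi|^2\le0.
\]
Write $\hat\xi=g(r)\eta+\xi^\perp$, where $g$ is the angular mean of $\hat\xi/\eta$. Then
\[
\mathcal B_S(\hat\xi)=\mathcal B_S(\xi^\perp)+\int_{D_S}\er^2|g'|^2+2\er^4(\operatorname{Re}g)^2.
\]
Wirtinger's inequality gives $\int_{r>1}|\xi^\perp|^2/r^2<\infty$. So (F3) applies to $\xi^\perp$, and $\mathcal B_S(\xi^\perp)\to\mathcal B(\xi^\perp)$ along a sequence $S\to\infty$. It follows that $g$ is an imaginary constant and that $\xi^\perp$ is a combination of $\partial_1\eta$ and $\partial_2\eta$. By orthogonality, $\hat\xi=0$.

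The terms of $J_{\er}(\xi_n;S_0)$ which are negative are then $o(\mathcal D_n)$, as is $\|\xi_n\|^2_{L^2(D_{S_0})}$. Now \eqref{Qlow} gives $Q(\Psi_n)\ge(c-o(1))\mathcal D_n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
A radial minimizer vanishes at $0$, so (i) follows from Theorem \ref{T1}. For (ii) it suffices to show that every sequence of minimizers with $\ve\to0$ and $h/L^2\to b\in(b_+,\infty]$ has a subsequence along which $v=Ue^{i\theta}$.

By the proof of Theorem \ref{T1}, $v$ has a single zero $y$ in $D_{R_0}$. It has degree one and tends to $0$. We claim that
\begin{equation}\label{ysmall}
|y|\le L^{-3/5}.
\end{equation}
Otherwise Lemma \ref{Lwall} applies on $|y|/4<r<|y|/2$. Adding its bound to \eqref{one} and using $G(w)\le\pi\mu_0L+C$, we get $cL|y|^{3/2}\le CL|y|^2+C\ln L$. This is impossible, since $y\to0$ and $L|y|^{3/2}\ge L^{1/10}$.

Let $R<R_0/2$ be a small constant, to be fixed at the end. Below, $c$ and $C$ do not depend on $R$, while $o(1)$ may. Set $\psi=v-Ue^{i\theta}$. In $D_{2R}$ set $\Psi=v/k$ and $\phi=\psi/k=\Psi-V$. We define
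\[
X(\Omega)=\int_\Omega(r+\ve)^2\Big(|\nabla\phi|^2+\frac{(|\Psi|^2-F^2)^2}{\ve^2}\Big)+|\phi|^2,\qquad M=h\int_{D_{2R}}r|\phi|^2,
\]
and $X=X(D_{2R})$. Consider the density of $X$, the density of $G$, and $|\phi|^2$. Choose $R'\in(R,2R)$ such that the integral of each of them over $\partial D_{R'}$ is at most $4/R$ times its integral over $\{R<r<2R\}$.

By \eqref{one} and \eqref{rest}, $G(w;\{r>R\})=o(L)$. On $\partial D_{R'}$, the squared $H^1$ and $L^2$ norms of $w-e^{i\theta}$ are therefore $o(L)$ and $o(L/h)$. Since $h\ge cL^2$, interpolation gives $w-e^{i\theta}\to0$ uniformly on this circle. Hence
\begin{equation}\label{close}
\Psi/V\to1\quad\text{uniformly on }\partial D_{R'}.
\end{equation}

\emph{Step 1: localization.} Let $\mathcal L=-\Delta+(U^2-\mu)/\ve^2$, so that $\mathcal LU=hf-U/r^2$. As in \cite[Lemma 3.8]{CKS},
\[
E(v)-E(Ue^{i\theta})=\int_{\R^2}\frac12|\nabla\psi|^2+\frac{U^2-\mu}{2\ve^2}|\psi|^2+\frac{(|v|^2-U^2)^2}{4\ve^2}.
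\]
Let $Z=U+\zeta$, where the radial cutoff $\zeta$ is $0$ for $r<\rho+1$ and $1$ for $r>\rho+2$. For $\ve\ll1$ we have $\mathcal LZ\ge hf/2$ on $\{r\ge R\}$. Indeed, $hf\to\infty$ uniformly on $[R,\rho+2]$, and $-\mu/\ve^2\ge U/r^2$ beyond. Moreover
\[
\int_{r>R'}|\nabla\psi|^2+\frac{U^2-\mu}{\ve^2}|\psi|^2=\int_{r>R'}\Big(Z^2\Big|\nabla\frac\psi Z\Big|^2+\frac{\mathcal LZ}Z|\psi|^2\Big)-\int_{\partial D_{R'}}\frac{U'}U|\psi|^2.
\]
In $D_{R'}$ we substitute $(U^2-\mu)/\ve^2=\Delta U/U-1/r^2+hf/U$. Since $f/U\ge cr$ in $D_{2R}$, the minimality of $v$ gives
\begin{equation}\label{s1}
0\ge J_U(\psi;R')+Y+cM,\qquad Y:=\int_{r>R'}\frac{Z^2}2\Big|\nabla\frac\psi Z\Big|^2+\frac{(|v|^2-U^2)^2}{4\ve^2}.
\end{equation}
As $\phi=F\psi/U$, we also have
\begin{equation}\label{s1b}
X(D_{2R}\setminus D_{R'})\le CR^2Y+o(1)M.
\end{equation}

\emph{Step 2: passing from $U$ to $F$.} Let $\gamma=r\psi/U=r\phi/F$, which is smooth, and let
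\[
I(p)=\int_{D_{R'}}\Big(p|\nabla\gamma|^2+\frac{p'}r|\gamma|^2\Big)-\int_{\partial D_{R'}}\frac pr|\gamma|^2.
\]
After integration by parts, and leaving out the terms with the factor $1/(4\ve^2)$, the quantities $J_U(\psi;R')$ and $J_F(\phi;R')$ equal $\frac12I(U^2/r^2)$ and $\frac12I(F^2/r^2)$. The terms left out differ by the factor $k^4=1+O((r+\ve)^2)$.

By (F1), $F/r$ is comparable to $1/(r+\ve)$ and its logarithmic derivative is $O(r/(r+\ve)^2)$. Thus
\[
|\nabla\gamma|^2+(r+\ve)^{-2}|\gamma|^2\le C\big((r+\ve)^2|\nabla\phi|^2+|\phi|^2\big).
\]
By Lemma \ref{Lk}, $p=(k^2-1)F^2/r^2$ is bounded, and $|p'|\le Cr/\ve^2$ on $[0,2\ve]$. Using a cutoff, write $p=p_1+p_2$ with $p_1=0$ for $r\ge2\ve$ and $p_2=0$ for $r\le\ve$. Then $|I(p_1)|\le CX$ directly. Also $I(p_2)=\int_{D_{R'}}p_2(|\nabla\gamma|^2-r^{-1}\partial_r|\gamma|^2)$, so $|I(p_2)|\le CX$. Altogether,
\begin{equation}\label{s2}
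|J_U(\psi;R')-J_F(\phi;R')|\le CX.
\end{equation}

\emph{Step 3: extension to the plane.} Let $\hat\Psi=\Psi$ in $D_{R'}$. For $r>R'$ let
\[
\hat\Psi=V\exp\Big[\Big(1-\frac{r-R'}{R^3}\Big)^+\log\frac\Psi V(R'e^{i\theta})\Big],
\]
which is well defined by \eqref{close}. Set
\[
Q=\int_{\R^2}\frac12|\nabla(\hat\Psi-V)|^2+\frac{F^2-\mu_0}{2\ve^2}|\hat\Psi-V|^2+\frac{(|\hat\Psi|^2-F^2)^2}{4\ve^2}.
\]
We have $(F^2-\mu_0)/\ve^2=\Delta F/F-1/r^2$. Integrating by parts on $\{r>R'\}$ as in Step 1, with $F$ in place of $Z$, we obtain
\begin{align}
Q-J_F(\phi;R')&\le\int_{r>R'}\frac{F^2}2\Big|\nabla\frac{\hat\Psi-V}F\Big|^2+\frac{(|\hat\Psi|^2-F^2)^2}{4\ve^2}\notag\\
&\le C\int_{\partial D_{R'}}R^3\Big(|\nabla\phi|^2+\frac{(|\Psi|^2-F^2)^2}{\ve^2}\Big)+\frac{|\phi|^2}{R^3}\le CX+o(1)M.\label{s3}
\end{align}
Combining \eqref{s1}, \eqref{s2} and \eqref{s3} gives
\begin{equation}\label{key}
Q+Y+cM\le CX.
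\end{equation}

\emph{Step 4: estimate of $X$.} The map $s\mapsto e^{-i\alpha}\mu_0^{-1/2}\hat\Psi(y+\ve s/\sqrt{\mu_0})$ converges locally uniformly to $\eta$. For small $R$ it satisfies the hypotheses of Lemma \ref{Lcoer}, by Lemma \ref{Lblow}, Lemma \ref{Lk} and the uniqueness of the zero. Its renormalized energy is $Q/\mu_0$. Thus $Q\ge0$, and with $V_z=V(\cdot-z)$ we have
\[
\hat\Psi=V_z\omega+\xi,\qquad\int_{\R^2}|\nabla\omega|^2+|\nabla\xi|^2+\frac{(|\hat\Psi|^2-|V_z|^2)^2}{\ve^2}\le CQ.
\]
Here $|z-y|\le C\ve$, $|\omega|\le C$ and $\xi\in H^1_0(D(z;C\ve))$. In $D_{R'}$ we write
\[
\phi=(V_z-V)+V_z(\omega-1)+\xi.
\]
By (F1), $|D^jV|\le C(r+\ve)^{-j}$ for $j=1,2$, and $|\nabla F^2|\le C\ve^2(r+\ve)^{-3}$. It follows that
\[
\int_{D_{2R}}(r+\ve)^2\Big(|\nabla(V_z-V)|^2+\frac{(|V_z|^2-F^2)^2}{\ve^2}\Big)+|V_z-V|^2\le CL|z|^2.
\]
To see this, use the mean value theorem where $r+\ve>2|z|$. Elsewhere the weight is at most $4|z|^2$, and each vortex has energy $O(L)$. Next,
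\[
(r+\ve)^2|\nabla V_z|^2\le C+C|z|^2(|x-z|+\ve)^{-2}.
\]
Since $\omega$ is bounded, these estimates give
\[
X(D_{R'})\le CR^2Q+CL|z|^2+C\int_{D_{2R}}|\omega-1|^2.
\]
On $\{R/2<r<R\}$ we have $V_z(\omega-1)=\phi+V-V_z$. By Poincar\'e's inequality,
\[
\int_{D_{2R}}|\omega-1|^2\le CR^2Q+C\int_{R/2<r<R}|\omega-1|^2\le CR^2Q+C|z|^2+o(1)M.
\]

To bound $|z|$ we use the annulus $\Omega=\{t<r<2t\}$ with $t=L^{-11/20}$. By \eqref{ysmall}, $|z|=o(t)$. On $\Omega$ we have $V/V_z=\omega-\phi/V_z$ and $\operatorname{Im}(V/V_z)=z\cdot\nabla\theta+O(|z|^2/t^2)$. The function $z\cdot\nabla\theta$ has mean zero, and its squared norm in $L^2(\Omega)$ is $\pi|z|^2\ln2$. Subtracting means and applying Poincar\'e's inequality to $\omega$, we get
\[
|z|^2\le Ct^2Q+\frac{CM}{ht}.
\]
Now $Lt^2\to0$ and $L/(ht)\to0$, so $L|z|^2\le o(1)(Q+M)$. Recalling \eqref{s1b}, we conclude that
\[
X\le(CR^2+o(1))(Q+Y)+o(1)M.
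\]

For $R$ small and then $\ve$ small, this estimate and \eqref{key} force $Q=Y=M=0$. From $M=0$ we get $\psi=0$ in $D_{2R}$. From $Y=0$, the quotient $\psi/Z$ is constant outside $D_{R'}$. Hence $\psi\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Part (i) is contained in Lemma \ref{Llayer}. For (ii) we split $v$, in the shadow, into a tail coming from the illuminated region and a response to the forcing. Fix $R_1>\rho$ and a large constant $K$.

By Lemma \ref{Llayer}, $\Sigma^2$ is comparable to $\ell$ on $[\rho+K\ell,\rho+(K+1)\ell]$. By \eqref{decay}, this interval contains a radius $r_1$ such that $w_1(\theta)=w(r_1e^{i\theta})$ satisfies $\int|w_1'|^2\le C_KL\ve^{-4/9}$. Moreover $|w_1|\to1$ uniformly. The Cauchy-Schwarz and Young inequalities give
\begin{equation}\label{osc}
|w_1(\theta)-w_1(\theta_0)|\le\tfrac18+\kappa\big(1-\cos(\theta-\theta_0)\big),\qquad\kappa=C_KL^2\ve^{-8/9}=o(1/\ve).
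\end{equation}

On $\{r>r_1\}$ we have $-\mu\ge cK\ell$, so $\mathcal H=-\ve^2\Delta-\mu$ satisfies the maximum principle for bounded functions. Let $A(r)$ and $B(r)$ be the bounded solutions of
\[
\mathcal HA=0,\quad A(r_1)=\Sigma(r_1),\qquad\quad\mathcal H(Be^{i\theta})=\ve afe^{i\theta},\quad B(r_1)=0.
\]
Set $q=\sqrt{-\mu}/\ve$, which is increasing. By comparison,
\begin{equation}\label{AB}
0<A(t)\le A(r)e^{-q(r)(t-r)}\ \ (t\ge r\ge r_1),\qquad0\le B\le Ca\ve^{1/3},\qquad\Sigma\le A+Ca\ve^{1/3}.
\end{equation}

Fix $\theta_0$ and let $\zeta=v-Aw_1(\theta_0)-Be^{i\theta}$. Then $|\mathcal H\zeta|=|v|^3\le4A^3+Ca^3\ve$. Define $\beta$ by
\[
\beta(r_1)=0,\qquad\beta'(r)=\frac1{rA^2(r)}\int_r^\infty tA^2\Big(\frac\kappa{\rho^2}+\frac{4A^2}{\ve^2}\Big)\dd t.
\]
By \eqref{AB}, $\beta'\le Cq^{-1}(\kappa+A^2/\ve^2)$. On $[r_1,R_1]$ it follows that
\[
\beta\le C_{R_1}\kappa\ve+\frac{CA^2(r_1)}{-\mu(r_1)}\le o(1)+\frac CK\le\frac18,
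\]
if $K$ is large enough. Since $\mathcal H(Ag)=-\ve^2A^{-1}\operatorname{div}(A^2\nabla g)$, the bounded function
\[
\bar\zeta=A\Big(\tfrac18+\kappa\big(1-\cos(\theta-\theta_0)\big)+\beta\Big)+Ca^3\ve^{1/3}
\]
satisfies $\mathcal H\bar\zeta\ge|\mathcal H\zeta|$. By \eqref{osc}, $\bar\zeta\ge|\zeta|$ on $r=r_1$. Applying the maximum principle to each projection of $\zeta$ gives $|\zeta|\le\bar\zeta$. We evaluate this at $\theta=\theta_0$, which is arbitrary:
\begin{equation}\label{approx}
|v(re^{i\theta})-A(r)w_1(\theta)-B(r)e^{i\theta}|\le\tfrac14A(r)+Ca^3\ve^{1/3},\qquad r_1\le r\le R_1.
\end{equation}

We next estimate $A$ and $B$ for $r_1+\ell\le r\le R_1$, writing $s=(r-\rho)/\ell$. On the interval $|t-r|<\ell$, the function $\frac{c\ve a}{r-\rho}\cos\frac{\pi(t-r)}{2\ell}$ is a subsolution of the equation of $B$ when $c$ is small. Thus
\begin{equation}\label{Best}
ca\ve^{1/3}/s\le B(r)\le Ca\ve^{1/3}.
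\end{equation}
In particular $a^3\ve^{1/3}=o(B)$, since $a^2\ll\ell$.

By \eqref{AB}, $-A'/A\ge q$. Conversely, on $[r,r+\ell]$ the positive function $\tilde A=\sqrt t\,A$ satisfies $\tilde A''\le\bar q^2\tilde A$, where $\bar q=q(r+\ell)\le q(r)+C/\ell$. Comparison with a multiple of $\sinh(\bar q(r+\ell-t))$ gives $-\tilde A'(r)/\tilde A(r)\le\bar q\coth(\bar q\ell)\le\bar q+1/\ell$. So $-A'/A=q+O(1/\ell)$ on $[r_1,R_1]$, and
\begin{equation}\label{Aest}
\ln\big(\ve^{-1/3}A(r)\big)=-\int_\rho^rq+O(s).
\end{equation}

Let $\bar x_\ve$ be a zero with $r=|\bar x_\ve|\le R_1$. Since $b<b_-$, Theorem \ref{T1} and Lemma \ref{Llayer} show that $s\to+\infty$. By \eqref{approx}, $A(r)$ and $B(r)$ are comparable. Then \eqref{Best} and \eqref{Aest} give
\[
\int_\rho^rq=|\ln a|+O(s).
\]
The integral is at least $cs^{3/2}$, so $s=O(|\ln a|^{2/3})$. This proves \eqref{law}, and shows that $\ve|\ln a|$ is bounded. For $|x|\ge r$, \eqref{AB} gives $|v|\le\Sigma\le A(r)+Ca\ve^{1/3}\le Ca\ve^{1/3}$.

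Conversely, assume that $\ve|\ln a|$ is bounded, and choose $R_1$ with $\int_\rho^{R_1}\sqrt{-\mu}>1+\sup\ve|\ln a|$. Then $A(R_1)=o(B(R_1))$ by \eqref{Best} and \eqref{Aest}. By \eqref{approx}, $v$ has degree one on $\partial D_{R_1}$, so it vanishes in $D_{R_1}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AJR} A. Aftalion, R. L. Jerrard and J. Royo-Letelier, \emph{Non-existence of vortices in the small density region of a condensate}, J. Funct. Anal. 260 (2011), 2387--2406.
\bibitem{B} R. Barboza, U. Bortolozzo, M. G. Clerc, J. D. D\'avila, M. Kowalczyk, S. Residori and E. Vidal-Henriquez, \emph{Light-matter interaction induces a shadow vortex}, Phys. Rev. E 93 (2016), 050201(R).
\bibitem{CLWY} H.-G. Chen, Y. Liu, J. Wei and W. Yang, \emph{On Brezis' open problem 2.2}, arXiv:2608.15957.
\bibitem{CDKSV} M. G. Clerc, J. D. D\'avila, M. Kowalczyk, P. Smyrnelis and E. Vidal-Henriquez, \emph{Theory of light-matter interaction in nematic liquid crystals and the second Painlev\'e equation}, Calc. Var. Partial Differential Equations 56 (2017), 93.
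\bibitem{CKS} M. G. Clerc, M. Kowalczyk and P. Smyrnelis, \emph{Symmetry breaking and restoration in the Ginzburg-Landau model of nematic liquid crystals}, J. Nonlinear Sci. 28 (2018), 1079--1107. Numbering as in arXiv:1706.03134.
\bibitem{DFK} M. del Pino, P. Felmer and M. Kowalczyk, \emph{Minimality and nondegeneracy of degree-one Ginzburg-Landau vortex as a Hardy's type inequality}, Int. Math. Res. Not. (2004), no. 30, 1511--1527.
\bibitem{GMM} M. Goldman, B. Merlet and V. Millot, \emph{A Ginzburg-Landau model with topologically induced free discontinuities}, Ann. Inst. Fourier 70 (2020), 2583--2675.
\bibitem{GPS} P. Gravejat, E. Pacherie and D. Smets, \emph{On the stability of the Ginzburg-Landau vortex}, Proc. Lond. Math. Soc. 125 (2022), 1015--1065.
\bibitem{HM} S. P. Hastings and J. B. McLeod, \emph{A boundary value problem associated with the second Painlev\'e transcendent and the Korteweg-de Vries equation}, Arch. Rational Mech. Anal. 73 (1980), 31--51.
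\bibitem{HH} R.-M. Herv\'e and M. Herv\'e, \emph{\'Etude qualitative des solutions r\'eelles d'une \'equation diff\'erentielle li\'ee \`a l'\'equation de Ginzburg-Landau}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 11 (1994), 427--440.
\bibitem{IM} R. Ignat and V. Millot, \emph{The critical velocity for vortex existence in a two-dimensional rotating Bose-Einstein condensate}, J. Funct. Anal. 233 (2006), 260--306.
\bibitem{IN} R. Ignat and L. Nguyen, \emph{Global minimality of the degree-one Ginzburg-Landau vortex solution in the unit ball in dimensions $n\ge2$}, arXiv:2609.35398.
\bibitem{LM} L. Lassoued and P. Mironescu, \emph{Ginzburg-Landau type energy with discontinuous constraint}, J. Anal. Math. 77 (1999), 1--26.
\bibitem{M} P. Mironescu, \emph{Les minimiseurs locaux pour l'\'equation de Ginzburg-Landau sont \`a sym\'etrie radiale}, C. R. Acad. Sci. Paris S\'er. I 323 (1996), 593--598.
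\bibitem{PR} F. Pacard and T. Rivi\`ere, \emph{Linear and nonlinear aspects of vortices}, Birkh\"auser, Boston, 2000.
\bibitem{Sa} E. Sandier, \emph{Locally minimising solutions of $-\Delta u=u(1-|u|^2)$ in $\R^2$}, Proc. Roy. Soc. Edinburgh Sect. A 128 (1998), 349--358.
\bibitem{Sh} I. Shafrir, \emph{Remarks on solutions of $-\Delta u=(1-|u|^2)u$ in $\R^2$}, C. R. Acad. Sci. Paris S\'er. I 318 (1994), 327--331.
\bibitem{S} P. Smyrnelis, \emph{Vortex solutions in the Ginzburg-Landau-Painlev\'e theory of phase transition}, arXiv:1911.10593.
\bibitem{SCDK} P. Smyrnelis, M. G. Clerc, M. Diaz-Zuniga and M. Kowalczyk, \emph{Energy minimizers in a periodic phase transition model of light-matter interaction in nematic liquid crystals}, arXiv:2510.17291.
\end{thebibliography}

\end{document}
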